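\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\score}{\operatorname{score}}
\newcommand{\pp}[1]{\par\medskip\noindent\textbf{\emph{#1}}\enspace}

\title{Tight Hardness of Geometric Stabbing\\ Directly from Label Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elbassioni, Gajjala, and Ray proved that stabbing axis-parallel cubes in
\(\R^d\) by coordinate hyperplanes is NP-hard to approximate within
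\(d-\eps\), and that the covering LP has integrality gap \(d\).  Their
hardness proof rests on the Unique Games theorem and on the invariance
principle.  We give a short proof that uses neither.  It needs only
ordinary Label Cover, the Gaussian Poincar\'e inequality, and the central
limit theorem.

The reduction adapts OpenAI's direct reduction for Vertex Cover.  We
analyse it from scratch, by a one-page variance estimate.  The output is
unweighted, and no strict CSPs, connected supports, or cloning are needed.
The same argument recovers the known hardness for horizontal segments,
separated \(d\)-intervals, and boxes in \(\R^3\).
\end{abstract}

\section{Introduction}
\label{sec:introduction}

An instance of \emph{cube stabbing} is a finite family of closed
axis-parallel cubes in \(\R^d\), where \(d\ge2\) is fixed.  The task is to
meet all the cubes with as few hyperplanes as possible, each orthogonal to
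a coordinate axis.  The cubes may differ in size.

The rounding method of Gaur, Ibaraki, and Krishnamurti~\cite{GIK} loses a
factor of at most \(d\) against the covering LP.  Ben-David, Grant, Ma, and
Sharpe~\cite{BGMS} showed that this loss is unavoidable for the more
general separated \(d\)-intervals.  For horizontal segments in the plane,
Kovaleva and Spieksma~\cite{KS} determined the LP gap to be \(e/(e-1)\).

Elbassioni, Gajjala, and Ray~\cite{EGR} found cube families with gap
tending to \(d\), and proved that all these gaps are thresholds of
NP-hardness.  They encode a gap instance as a strict CSP, perturb its LP
solution until the local supports are connected, apply the reduction of
Kumar, Manokaran, Tulsiani, and Vishnoi~\cite{KMTV}, and remove the
resulting weights by cloning.  Two deep results enter as black boxes: a
strong form of the Unique Games theorem~\cite{UGT}, and Mossel's Gaussian
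bounds for correlated spaces~\cite{Mossel}, which come from the invariance
principle.

For Vertex Cover, OpenAI~\cite{VC} obtained the threshold \(2\) directly
from Label Cover.  We shorten the analysis of that reduction and extend it
so that it applies to stabbing.  No result of \cite{EGR,KMTV,Mossel,UGT,VC}
is assumed below.

\paragraph*{Results.}
In the \emph{finite-candidate model} the input lists the hyperplanes, lines,
or points that may be used.  In the \emph{unrestricted model} all of them
are available.  Our purpose is to reprove the main theorem of~\cite{EGR}.

\begin{theorem}[Cube stabbing]
\label{thm:cubes}
Fix \(d\ge2\) and \(\eps>0\).  In each of the two models, approximating
unit-cost cube stabbing in \(\R^d\) within \(d-\eps\) is NP-hard, and the
integrality gaps of the covering LP have supremum \(d\).
\end{theorem}

The case \(d=2\) is square stabbing.  Three further results of~\cite{EGR}
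follow with little extra work.

\begin{theorem}[Horizontal-segment stabbing]
\label{thm:segments}
Theorem~\ref{thm:cubes} holds, with \(e/(e-1)\) in place of the factor
\(d\), for stabbing horizontal segments in the plane by axis-parallel lines.
\end{theorem}

\begin{corollary}[Separated \(d\)-intervals]
\label{cor:intervals}
Theorem~\ref{thm:cubes} holds for hitting by points a family of objects that
each consist of one interval on each of \(d\) disjoint tracks, even if the
intervals of every object are nonempty and equally long.
\end{corollary}

\begin{theorem}[Box stabbing]
\label{thm:boxes}
Stabbing axis-parallel boxes in \(\R^3\) by candidate lines in the \(x\)-
and \(y\)-directions is NP-hard to approximate within any constant, even if
the \(xy\)-projection of every box is a square.
\end{theorem}

\pp{Proof overview.}
Take a cube family with integral optimum \(K\) and a fractional cover of
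cost \(L\approx K/d\).  Write this cover as the average of \(q\) candidate
sets, one for each of \(q\) colours.  We place a copy of the candidates at
every vertex of a hypergraph and create cubes along the hyperedges.  In the
YES case the hypergraph has a good colouring, each vertex buys the set of
its colour, and the cost per vertex is about \(L\).  In the NO case every
large vertex set contains a hyperedge, and this forces almost every vertex
to pay \(K\).

To build the hypergraph, let \(m\) players play an independent Label Cover
game for each pair, and put random weights on their possible answers.  A
satisfying labeling gives each colour a score, namely the total weight of
the honest answers in that colour.  Scores are Lipschitz functions and
fluctuate on the scale \(\sqrt m\), so one colour usually wins clearly.  If
the game has small value, then \emph{every} Lipschitz function fluctuates
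only on the scale \(m^{2/5}\).  Applied to the distance from a large set,
this produces a hyperedge inside the set.

\pp{Attribution.}
The pairwise games, the random weights, the compatibility norm, and the plan
of decoding the gradient of a distance function are from~\cite{VC}.  So is
the observation that changing one player's view moves the function by only a
constant.  The analysis in~\cite{VC} restricts to a batch of players,
controls the loss through an Efron--Stein decomposition, and extracts lists
by thresholding.  Our Lemma~\ref{lem:variance} replaces these steps by one
Gaussian smoothing.  We also replace the sign symmetry of~\cite{VC} by
permutations of \(q\) colours.  The resulting hypergraph gap resembles the
one that Bansal and Khot~\cite{BK} derived from Unique Games.  Turning LP
gaps into hardness is the programme of~\cite{KMTV}.  The harmonic cube
family, the ordered sampling of a fractional cover, the choice of the other
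gap families, and the geometric realizations are from~\cite{EGR}; we give a
shorter analysis of the cube family.

\pp{Organization.}
Section~\ref{sec:preliminaries} fixes notation and states the results we
import.  Section~\ref{sec:gap} determines the LP gap.
Section~\ref{sec:transfer} derives a transfer theorem from the hypergraph
gap, and Section~\ref{sec:hardness} applies it to cubes.
Section~\ref{sec:extensions}, which Theorem~\ref{thm:cubes} does not need,
treats the other objects.  Appendix~\ref{app:hypergraph} proves the
hypergraph gap in full.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Geometric stabbing}
\label{sec:geometry}

Let \([n]=\{1,\ldots,n\}\) and \(H_n=\sum_{j\in[n]}1/j\).  A hyperplane has
\emph{type} \(i\) if it is orthogonal to the \(i\)th axis.  The type-\(i\)
candidates that meet an object form its \emph{type-\(i\) trace}; for a cube
they are consecutive along the axis.  A \emph{fractional cover} gives each
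candidate \(p\) a weight \(x_p\in[0,1]\) so that every object meets total
weight at least one.  The covering LP minimizes \(\sum_px_p\).  We write
\(x(T)=\sum_{p\in T}x_p\).  In the unrestricted model, fractional covers are
finitely supported weightings of all hyperplanes.

For integers \(a\ge0\) and \(w\ge1\), let
\[
 I(a,w)=[a+\tfrac34,\ a+w+\tfrac14].
\]
This interval has length \(w-\frac12\), its integer points are
\(a+1,\ldots,a+w\), and it contains the integer nearest to each of its
points.  All our cubes are products of such intervals, and every integer
hyperplane meeting one of them is a candidate.  Rounding hyperplanes to
integer coordinates, and capping merged weights at one, shows that
\emph{our instances have the same integral and fractional optima in both
models}.

\subsection{Label Cover}

A Label Cover instance is a bipartite multigraph with edge set
\(E\ne\varnothing\), a finite alphabet \(\Sigma\), and a map
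\(\phi_e:\Sigma\to\Sigma\) for each edge.  A labeling of the vertices
\emph{satisfies} \(e\) if \(\phi_e\) sends the label of its left end to the
label of its right end.  The \emph{value} is the largest fraction of edges
that one labeling satisfies.  We call two cases \emph{NP-hard to
distinguish} if a polynomial-time reduction maps satisfiable 3SAT formulas
to the first case and unsatisfiable ones to the second.

\begin{theorem}[PCP theorem and parallel repetition \cite{AS,ALMSS,Raz}]
\label{thm:label-cover}
For every \(\sigma>0\) there is an alphabet \(\Sigma\) for which value \(1\)
and value at most \(\sigma\) are NP-hard to distinguish.
\end{theorem}

\subsection{Gaussian inequalities}

Let \(Z\) be a standard Gaussian vector in \(\R^n\), and let \(|\cdot|\) be
the Euclidean norm.  A bounded Lipschitz function \(f:\R^n\to\R\) is
differentiable almost everywhere and satisfies
\begin{align}
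 \Var f(Z)&\le\E|\nabla f(Z)|^2,\label{eq:poincare}\\
 |\E\nabla f(Z)|&\le\sup|f|.\label{eq:parts}
\end{align}
The first is the Gaussian Poincar\'e inequality~\cite[Section~3.7]{BLM}.
The second is integration by parts: for a unit vector \(u\), we have
\(\E\langle\nabla f(Z),u\rangle=\E[f(Z)\langle Z,u\rangle]\le\sup|f|\).

\section{Integrality Gap for Cube Stabbing}
\label{sec:gap}

The upper bound is the argument of~\cite{GIK}.

\begin{proposition}[Rounding]
\label{prop:rounding}
A cube family with a fractional cover of cost \(L\) has a cover of size at
most \(dL\).
\end{proposition}

\begin{proof}
Scan each axis in order, keeping a running sum of the numbers \(dx_p\).
Select a candidate whenever it raises the integer part of this sum.  At most
\(dL\) candidates are selected.  Every cube has a trace of weight at least
\(1/d\).  The sum grows by at least one across that trace, so the trace
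contains a selected candidate.
\end{proof}

For the lower bound we use the family of~\cite{EGR}, truncated by side
length.  Fix integers \(t,W\ge1\), put \(N=(t+1)W\), and take the candidates
at coordinates \(1,\ldots,N\) on every axis.  Let \(S_{t,W}\) consist of the
cubes
\[
 \prod_{i=1}^dI(a_i,w),\qquad
 w\in[W],\quad a_i\in\mathbb Z_{\ge0},\quad \sum_{i=1}^da_i\le tw.
\]

\begin{theorem}[Cube gap]
\label{thm:gap}
The family \(S_{t,W}\) has a rational fractional cover of cost
\(L\le\frac{t+d}{d}H_N\), and its integral optimum is
\(K\ge t(H_{W+1}-1)\).  Hence \(K/L\) can be made arbitrarily close to \(d\).
\end{theorem}

\begin{proof}
On every axis give coordinate \(j\) the weight \(\min\{1,(t+d)/(d^2j)\}\).
The cost is as claimed.  A cube meeting a candidate of weight one is
covered.  By the inequality of arithmetic and harmonic means, any other cube
meets weight at least
\[
 \frac{t+d}{d^2}\sum_{i=1}^d\frac{w}{a_i+w}
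 \ge\frac{(t+d)w}{\sum_ia_i+dw}\ge1.
\]

Now take a cover of size \(K\).  For a selected candidate \(p\), let
\(h_p\ge1\) be its distance from the previous selected coordinate on its
axis, or from \(0\) if there is none.  Given \(w\in[W]\), start at \(0\) on
axis \(i\) and keep jumping to the next selected coordinate as long as there
is one within distance \(w\).  The walk stops at some \(a_i\) for which
\(I(a_i,w)\) contains no selected coordinate.  The cube \(\prod_iI(a_i,w)\)
is missed, so it is not in \(S_{t,W}\).  Therefore
\[
 tw<\sum_{i=1}^da_i\le\sum_{p:\,h_p\le w}h_p.
\]
Divide by \(w(w+1)\) and sum over \(w\in[W]\):
\[
 t(H_{W+1}-1)\le\sum_ph_p\sum_{w\ge h_p}\frac1{w(w+1)}=\sum_p1=K.
\]
The ratio of the two bounds tends to \(dt/(t+d)\) as \(W\to\infty\), and
this tends to \(d\) as \(t\to\infty\).
\end{proof}

\section{The Transfer Theorem}
\label{sec:transfer}

A \emph{seed} consists of a finite candidate set
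\(P=P_1\sqcup\cdots\sqcup P_d\) and a finite nonempty family \(S\) of
objects.  Each object \(s\) has a nonempty trace \(T_{s,i}\subseteq P_i\)
for every \(i\in[d]\).  A \emph{cover} is a set of candidates meeting at
least one trace of every object.

A \emph{lift} of the seed over a finite set \(V\) has candidate set
\(V\times P\).  Each of its objects has the form \((s;v_1,\ldots,v_d)\),
with \(s\in S\) and \(v_i\in V\), and has the traces
\(\{v_i\}\times T_{s,i}\).

\begin{theorem}[Transfer]
\label{thm:transfer}
Fix a seed with optimum \(K\), and sets \(B_1,\ldots,B_q\subseteq P\) of
average size \(L\).  Put
\(X_{s,i}=\{c\in[q]:B_c\cap T_{s,i}\ne\varnothing\}\), and suppose that
\begin{equation}
 \sum_{i=1}^d|X_{s,i}|\ge q\qquad(s\in S).
\label{eq:hypothesis}
\end{equation}
Then, for every \(\delta\in(0,1)\), lifts with optimum at most
\((1+\delta)L|V|\) and lifts with optimum at least \((1-\delta)K|V|\) are
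NP-hard to distinguish.
\end{theorem}

Call the elements of \([q]\) \emph{colours}, and let \(\Pi\) be the set of
their permutations.  A \emph{hyperedge} on \(V\) is a tuple
\((v_\pi)_{\pi\in\Pi}\) of elements of \(V\), not necessarily distinct.
Appendix~\ref{app:hypergraph} derives the following from
Theorem~\ref{thm:label-cover}.

\begin{proposition}[Hypergraph gap]
\label{prop:hypergraph}
Fix \(q\) and \(\delta\in(0,1)\).  For a finite set \(V\) with a list of
hyperedges, the following cases are NP-hard to distinguish.
\begin{description}
\item[YES.] There are sets \(V_1,\ldots,V_q\subseteq V\), each of size at
most \((1+\delta)|V|/q\), such that every hyperedge has a colour \(c\) with
\(v_\pi\in V_{\pi(c)}\) for all \(\pi\in\Pi\).
\item[NO.] Every set of at least \(\delta|V|\) vertices contains all entries
of some hyperedge.
\end{description}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
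For each \(s\), use \eqref{eq:hypothesis} to split \([q]\) into \(d\)
possibly empty parts, the \(i\)th of size at most \(|X_{s,i}|\).  Choose
\(\pi_{s,i}\in\Pi\) mapping the \(i\)th part into \(X_{s,i}\).  Apply
Proposition~\ref{prop:hypergraph} with \(\delta/|S|\) in place of
\(\delta\).  For every hyperedge \((v_\pi)\) and every \(s\in S\), create
the object
\[
 (s;v_{\pi_{s,1}},\ldots,v_{\pi_{s,d}}).
\]

In the YES case select \(\bigcup_cV_c\times B_c\), which has size at most
\((1+\delta)L|V|\).  Consider the object above, and let \(c\) be the colour
of its hyperedge.  For some \(i\), the colour \(c'=\pi_{s,i}(c)\) lies in
\(X_{s,i}\).  Then \(v_{\pi_{s,i}}\in V_{c'}\) and \(B_{c'}\) meets
\(T_{s,i}\), so the object is covered.

In the NO case take any cover of the lift, and let \(C_v\subseteq P\) be the
set it selects at \(v\).  Let \(U_s\) be the set of vertices \(v\) for which
\(C_v\) misses all traces of \(s\).  A hyperedge inside \(U_s\) would give
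an uncovered object, so \(|U_s|<\delta|V|/|S|\).  Thus at least
\((1-\delta)|V|\) vertices lie in no \(U_s\).  At each of them \(C_v\)
covers the seed, and so \(|C_v|\ge K\).
\end{proof}

\section{Hardness for Cube Stabbing}
\label{sec:hardness}

\subsection{Colouring a fractional cover}

The next lemma is a discrete form of the ordered sampler of~\cite{EGR}.

\begin{lemma}
\label{lem:colours}
Suppose that each \(P_i\) is ordered so that all traces are consecutive, and
let \(x\) be a rational fractional cover of cost \(L\).  Then some sets
\(B_1,\ldots,B_q\) of average size \(L\) satisfy \eqref{eq:hypothesis}.
\end{lemma}

\begin{proof}
Let \(q\) be a common denominator of the weights.  Go through each \(P_i\)
in order, dealing to candidate \(p\) the next \(qx_p\) terms of the periodic
sequence \(1,\ldots,q,1,\ldots,q,\ldots\).  Let \(B_c\) be the set of
candidates that receive \(c\).  Since \(x_p\le1\), candidate \(p\) lies in
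exactly \(qx_p\) of these sets, so their average size is \(L\).  A trace
receives consecutive terms, so \(|X_{s,i}|=q\min\{1,x(T_{s,i})\}\).  Now
\eqref{eq:hypothesis} follows from \(\sum_ix(T_{s,i})\ge1\).
\end{proof}

\subsection{Geometric realization}

\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
Proposition~\ref{prop:rounding} and Theorem~\ref{thm:gap} show that the gaps
have supremum \(d\).  For hardness, fix a seed \(S_{t,W}\) and
\(\delta\in(0,1)\) with
\[
 \frac{(1-\delta)K}{(1+\delta)L}>d-\eps.
\]
By Lemma~\ref{lem:colours} and Theorem~\ref{thm:transfer}, approximating the
optimum of a lift within \(d-\eps\) is NP-hard.

Every lift is a cube-stabbing instance.  Number the vertices
\(0,\ldots,|V|-1\), and put the copy at \(v\) of the type-\(i\) candidate
\(j\in[N]\) at coordinate \(vN+j\) on axis \(i\).  If
\(s=\prod_iI(a_i,w)\), represent the object \((s;v_1,\ldots,v_d)\) by
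\[
 \prod_{i=1}^dI(v_iN+a_i,w).
\]
This is a cube of side \(w-\frac12\).  Since \(a_i+w\le N\), its type-\(i\)
trace is exactly \(\{v_i\}\times T_{s,i}\).  By Section~\ref{sec:geometry},
both the gap and the hardness carry over to the unrestricted model.
\end{proof}

\section{Extensions to Intervals, Segments, and Boxes}
\label{sec:extensions}

\begin{proof}[Proof of Corollary~\ref{cor:intervals}]
Regard the \(d\) axes as disjoint tracks, a hyperplane as a point on its
track, and a cube as the union of its \(d\) projections.  Incidences do not
change, which gives the hardness and the lower bound on the gap.  The proof
of Proposition~\ref{prop:rounding} applies to all separated \(d\)-intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:segments}]
Kovaleva and Spieksma~\cite{KS} proved that the gap is at most \(e/(e-1)\).
Our seed is their extremal family.  It has \(N=n!\) columns and \(n\ge3\)
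rows, and row \(j\) is cut into \(j\) segments of \(N/j\) consecutive
columns each.  A cover whose last unselected row is \(k\) needs \(n-k\) rows
and \(k\) columns, so \(K=n\).  With \(h=\lceil n/e\rceil\), give each
column weight \(h/N\) and row \(j\) weight \(\max\{0,1-h/j\}\).  This is a
fractional cover of cost \(n-h(H_n-H_h)=(1-1/e+o(1))n\).

Apply Lemma~\ref{lem:colours} and Theorem~\ref{thm:transfer}, and place the
candidates as for cubes.  If \(s\) occupies columns \(a+1,\ldots,a+w\) of
row \(j\), represent \((s;v_1,v_2)\) by \(I(v_1N+a,w)\times\{v_2N+j\}\).
The seed itself is the case \(v_1=v_2=0\).  Rounding lines to integer
coordinates again identifies the two models.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boxes}]
Pach and Tardos~\cite[Theorem~4]{PT} give, for large \(k\), a finite planar
set \(X\) such that \(\Omega(k\log\log k)\) of its points are needed to hit
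all axis-parallel rectangles containing at least \(|X|/k\) of them.  Passing
to ranks, assume that \(X\subseteq[N]^2\) and that the sides of these
rectangles are intervals \(I(a,w)\) with \(a+w\le N\).  Let \(P_1,P_2\) be
two copies of \(X\), and let the rectangles be the objects.  Then
\(K=\Omega(k\log\log k)\).

Take one colour \(c\) for each sequence in \(X^k\), and let \(B_c\) consist
of both copies of its points.  Then \(L\le2k\), and
\(|X_{s,i}|/q\ge1-(1-1/k)^k>1/2\).  So Theorem~\ref{thm:transfer} applies,
with \(K/L\) as large as we wish.  Represent the two copies of
\((\alpha,\beta)\in X\) at vertex \(v\) by the lines
\(\{vN+\alpha\}\times\R\times\{\beta\}\) and
\(\R\times\{vN+\alpha\}\times\{\beta\}\).  The object
\((I\times J;v_1,v_2)\) has the same traces as the box
\((v_1N+I)\times(v_2N+I)\times J\).
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The threshold \(d\) for cube stabbing follows from classical Label Cover and
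one variance estimate, as do the related results above.  In~\cite{EGR},
hardness of hitting boxes in \(\R^3\) and halfspaces in \(\R^6\) by
candidate points is deduced from Theorem~\ref{thm:boxes} by explicit
geometric maps, so those two results no longer depend on Unique Games
either.  The degree of the polynomial running time of our reduction grows
very quickly with \(d\) and \(1/\eps\), and we have not tried to reduce it.

\appendix

\section{Proof of the Hypergraph Gap}
\label{app:hypergraph}

We prove Proposition~\ref{prop:hypergraph}.  Let \(m\) be a large integer
and put \(r=\lceil m^{4/9}\rceil\); all that matters is that
\(m^{2/5}\ll r\ll m^{1/2}\).  The lower bounds required of \(m\) will depend
only on \(q\) and \(\delta\).  Having fixed \(m\), take a Label Cover
instance from Theorem~\ref{thm:label-cover} with \(\sigma=1/m\).

\subsection{Players and answers}

A \emph{question array} \(Q=(e_{jk})_{1\le j<k\le m}\) assigns an edge to
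each pair of \(m\) players.  Player \(j\) sees the left end of \(e_{jk}\),
and player \(k\) sees its right end.  The \emph{view} of a player is the
ordered list of the \(m-1\) ends that the player sees.  Write \(Q\sim_kQ'\)
if every player other than \(k\) has the same view in \(Q\) and \(Q'\).
This is an equivalence relation.

An \emph{answer} consists of a label for each entry of a view, together with
a colour.  So the answer set is \(A=\Sigma^{m-1}\times[q]\).  Answers of
players \(j<k\) are \emph{compatible} at \(Q\) if their labels for the two
ends of \(e_{jk}\) satisfy that edge; colours are ignored.  For
\(z\in\R^{[m]\times A}\), define the seminorm
\[
 \|z\|_Q=\max\Bigl\{\sum_{j=1}^m|z(j,a_j)|:
   a_1,\ldots,a_m\text{ pairwise compatible at }Q\Bigr\}.
\]
Pairwise compatible answers always exist, because different pairs of players
constrain different entries.

\subsection{Vertices and hyperedges}

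Let \(\Gamma=\{1/m,2/m,\ldots,1\}^{[m]\times A}\), and let \(V\) be the set
of all pairs \((Q,x)\) with \(x\in\Gamma\).  Join vertices by two kinds of
links:
\begin{itemize}
\item \((Q,x)\) and \((Q,x')\), with length \(\|x-x'\|_Q\);
\item \((Q,x)\) and \((Q',x)\), with length \(1\), if \(Q\sim_kQ'\) for some
\(k\).
\end{itemize}
Let \(\dist\) be the shortest-path distance, possibly infinite.  A
permutation \(\pi\in\Pi\) acts on vectors by renaming colours:
\((\pi x)(j,\lambda,\pi(c))=x(j,\lambda,c)\) for \(\lambda\in\Sigma^{m-1}\).
Put \(\pi(Q,x)=(Q,\pi x)\).  A tuple \((v_\pi)_{\pi\in\Pi}\) is a hyperedge
if it has a \emph{centre} \(v\in V\) with
\[
 \dist(v_\pi,\pi v)\le r\qquad(\pi\in\Pi).
\]
There are \(|\Gamma|\,|E|^{\binom m2}\) vertices, and \(m,q,|\Gamma|\) are
constants.  Hence the hyperedges can be listed in polynomial time.

\subsection{Completeness}

Suppose that some labeling satisfies every edge, and let
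\(\lambda_j(Q)\in\Sigma^{m-1}\) be the labels it gives to the view of player
\(j\).  Define
\[
 \score_c(Q,x)=\sum_{j=1}^mx(j,\lambda_j(Q),c),\qquad
 V_c=\bigl\{v:\score_c(v)\ge\max_{c'}\score_{c'}(v)-2r\bigr\}.
\]
Along a link, a score changes by at most the length of the link.  For the
first kind this holds because the answers \((\lambda_j(Q),c)\) are pairwise
compatible.  For the second kind it holds because only the \(k\)th term can
change.

Given a hyperedge with centre \(v\), let \(c\) have the top score at \(v\).
Then \(\pi(c)\) has the top score at \(\pi v\).  Each score moves by at most
\(r\) between \(\pi v\) and \(v_\pi\), so \(v_\pi\in V_{\pi(c)}\).

By symmetry the sets \(V_c\) have equal size.  A vertex lies in more than
one of them only if two of its scores differ by at most \(2r\).  Fix \(Q\),
and generate a uniform \(x\in\Gamma\) by rounding up independent uniform
variables from \((0,1]\).  The difference of two given scores is then within
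\(1\) of \(\sum_{j=1}^m(\xi_j-\xi'_j)\), where all \(\xi_j,\xi'_j\) are
independent and uniform.  Since \(r=o(\sqrt m)\), the central limit theorem
shows that this sum lies in \([-2r-1,2r+1]\) with probability \(o(1)\).
Hence \(\sum_c|V_c|\le(1+\delta)|V|\) once \(m\) is large in terms of \(q\)
and \(\delta\).  This is the YES case.

\subsection{A variance bound}

\begin{lemma}
\label{lem:variance}
Suppose that the Label Cover value is at most \(1/m\).  Let functions
\(F_Q:(0,1]^{[m]\times A}\to\R\), one for each question array, satisfy
\[
 |F_Q(x)-F_Q(x')|\le\|x-x'\|_Q,\qquad
 |F_Q(x)-F_{Q'}(x)|\le3\quad\text{if }Q\sim_kQ'\text{ for some }k.
\]
Then \(\E_Q\Var_xF_Q(x)\le4m^{4/5}\), where \(Q\) and \(x\) are uniform.
\end{lemma}

The idea is to read the gradient of \(F_Q\) as a randomized strategy for
each player.  These strategies cheat, since they depend on all of \(Q\).
After smoothing, however, hiding the view of any one player hardly changes
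them.

\begin{proof}
\emph{Smoothing.}
Let \(f_Q=F_Q\circ\Phi\), where \(\Phi\) applies the standard normal
distribution function to each coordinate.  That function is \(1\)-Lipschitz,
so the \(f_Q\) satisfy both hypotheses too.  For a standard Gaussian vector
\(Z\) we have \(\Var f_Q(Z)=\Var_xF_Q(x)\).  Put
\[
 \eta=m^{-1/10},\qquad g_Q(y)=\E_Z\bigl[(\nabla f_Q)(y+\eta Z)\bigr].
\]
By the first hypothesis, every gradient \(g\) of \(f_Q\) satisfies
\(\langle g,z\rangle\le\|z\|_Q\) for all \(z\).  So does the average
\(g=g_Q(y)\).  First let \(z\) be the signs of \(g\) on the coordinates of
player \(j\) and zero elsewhere, and then let \(z=g\).  For both kinds of
\(g\) we obtain
\begin{equation}
 \sum_{a\in A}|g(j,a)|\le1\quad(j\in[m]),\qquad |g|^2\le\|g\|_Q\le m.
\label{eq:gradient}
\end{equation}
The second hypothesis and \eqref{eq:parts}, applied to
\(z\mapsto(f_Q-f_{Q'})(y+\eta z)\), give
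\begin{equation}
 |g_Q(y)-g_{Q'}(y)|\le3/\eta\qquad(Q\sim_kQ').
\label{eq:stable}
\end{equation}

\emph{Decoding.}
Fix \(y\) and drop it from the notation.  Choose a representative of each
\(\sim_k\)-class, and let \(Q^k\) represent the class of \(Q\).  For
\(j\ne k\), let
\[
 \beta_{jk}(Q)=\sum_{a,b}|g_{Q^k}(j,a)|\,|g_{Q^j}(k,b)|,
\]
where the sum is over answers \(a\) of \(j\) and \(b\) of \(k\) that are
compatible at \(Q\).  We claim that
\begin{equation}
 \E_Q\,\beta_{jk}(Q)\le1/m.
\label{eq:decode}
\end{equation}
Assume that \(j<k\), and fix all edges of \(Q\) except \(e=e_{jk}\).  Then
\(Q^k\) depends only on the left end of \(e\), and \(Q^j\) only on its right
end.  Independently, let each left end draw answer \(a\) with probability at
least \(|g_{Q^k}(j,a)|\), and each right end draw answer \(b\) with
probability at least \(|g_{Q^j}(k,b)|\).  This is possible by
\eqref{eq:gradient}.  Label each end by the entry of its answer that belongs
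to the pair \(\{j,k\}\).  This random labeling satisfies each edge \(e\)
with probability at least \(\beta_{jk}(Q)\).  Averaging over \(e\) proves
\eqref{eq:decode}.

\emph{Bounding the gradient.}
For a given \(Q\), let \(a_1,\ldots,a_m\) attain \(\|g_Q\|_Q\).  Put
\(u_j=|g_Q(j,a_j)|\) and \(u_{jk}=|g_{Q^k}(j,a_j)|\).  These numbers lie in
\([0,1]\), and \(u_{jk}u_{kj}\) is a term of \(\beta_{jk}(Q)\).  Hence
\[
 u_ju_k\le\beta_{jk}(Q)+|u_j-u_{jk}|+|u_k-u_{kj}|\qquad(j\ne k).
\]
For each \(k\), Cauchy--Schwarz and \eqref{eq:stable} give
\(\sum_j|u_j-u_{jk}|\le3\sqrt m/\eta=3m^{3/5}\).  Summing over all pairs,
\[
 \|g_Q\|_Q^2=\Bigl(\sum_ju_j\Bigr)^2
 \le m+\sum_{j\ne k}\beta_{jk}(Q)+6m^{8/5}.
\]
By \eqref{eq:decode}, the right side has mean at most
\(2m+6m^{8/5}\le9m^{8/5}\).  With \eqref{eq:gradient} we conclude that, for
every \(y\),
\begin{equation}
 \E_Q|g_Q(y)|^2\le\E_Q\|g_Q(y)\|_Q\le3m^{4/5}.
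\label{eq:small}
\end{equation}

\emph{Bounding the variance.}
Let \(Y\) be an independent copy of \(Z\) and put \(\rho=\sqrt{1-\eta^2}\),
so that \(\rho Y+\eta Z\) is standard Gaussian.  Given \(Y\), the variance
of \(f_Q(\rho Y+\eta Z)\) is at most \(\eta^2m=m^{4/5}\), by
\eqref{eq:poincare} and \eqref{eq:gradient}.  Its conditional mean, as a
function of \(Y\), has gradient \(\rho\,g_Q(\rho Y)\).  The law of total
variance and \eqref{eq:poincare} therefore give
\[
 \Var f_Q(Z)\le m^{4/5}+\E_Y|g_Q(\rho Y)|^2.
\]
Average over \(Q\) and apply \eqref{eq:small}.
\end{proof}

\subsection{Soundness}

Let the value be at most \(1/m\), and suppose that a set \(U\) of at least
\(\delta|V|\) vertices contains no hyperedge.  Put
\(D(v)=\min\{r,\dist(v,U)\}\).  For every \(v\), some \(\pi\) has
\(D(\pi v)=r\), since otherwise \(v\) would be the centre of a hyperedge
inside \(U\).

Extend \(D\) from the grid to the whole cube by
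\[
 F_Q(x)=\min_{\gamma\in\Gamma}\bigl(D(Q,\gamma)+\|x-\gamma\|_Q\bigr).
\]
Each \(F_Q\) is \(1\)-Lipschitz for \(\|\cdot\|_Q\), and it agrees with
\(D(Q,\cdot)\) on \(\Gamma\) because of the links of the first kind.  If
\(\bar x\in\Gamma\) is \(x\) rounded up, then \(\|x-\bar x\|_Q\le1\), and so
\[
 |F_Q(x)-D(Q,\bar x)|\le1.
\]
The links of the second kind now give \(|F_Q(x)-F_{Q'}(x)|\le3\) for
\(Q\sim_kQ'\).  Thus Lemma~\ref{lem:variance} applies.

Choose \(Q,x,x'\) independently and uniformly.  With probability at least
\(\delta\) we have \((Q,\bar x)\in U\), and then \(F_Q(x)\le1\).  On the
other hand, there is always a \(\pi\) with \(F_Q(\pi x')\ge r-1\).  For each
fixed \(\pi\), the point \(\pi x'\) is uniform and independent of \((Q,x)\).
Therefore
\[
 \delta(r-2)^2\le\sum_{\pi\in\Pi}\E\bigl(F_Q(\pi x')-F_Q(x)\bigr)^2
 =2\,q!\;\E_Q\Var_xF_Q(x)\le8\,q!\,m^{4/5}.
\]
Since \(r^2\ge m^{8/9}\), this is false once \(m\) is large in terms of
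\(q\) and \(\delta\).  So the NO case holds, and
Proposition~\ref{prop:hypergraph} is proved.\qed

\end{document}
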